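\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Sharp Conditions for Distinctive Higgs Decays in a Type II 2HDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study analytically the Higgs-to-Higgs decays that separate a Type II 2-Higgs Doublet Model (2HDM) from its Supersymmetric version. We find the exact upper limits on $M_H^2-M_A^2$ and $M_H^2-M_{H^\pm}^2$ set by tree-level vacuum stability and unitarity, for arbitrary mixing angles and soft mass. Together with $B\to X_s\gamma$ and the $\rho$ parameter, they tie the decays of $H$ to the coupling ratio $r=\kappa_d/\kappa_u$ of the 125 GeV state. For all heavy Higgs masses, $H\to ZA$ is closed if $\tan\beta\ge3.1$ and $0.878\le r\le1.2$, and $H\to W^\pm H^\mp$ is closed if $\tan\beta\ge2.8$ and $0.890\le r\le1.2$. Both lower limits on $r$ are optimal to the last digit.
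\end{abstract}
\maketitle

\section{Introduction}

\noindent
The Higgs sector of the Minimal Supersymmetric Standard Model (MSSM) is a Type II 2-Higgs Doublet Model (2HDM) whose tree-level quartic couplings are fixed by the gauge couplings. Its heavy states $H$, $A$ and $H^\pm$ are therefore almost degenerate and cannot decay into each other. If the sparticles are out of reach of the Large Hadron Collider (LHC), this offers a way to tell the two models apart. Kanemura, Moretti, Mukai, Santos and Yagyu~\cite{source} proposed for this purpose the nine channels
\begin{gather}
H\to AA,\qquad H\to H^+H^-,\qquad H\to W^\pm H^\mp,\qquad H\to ZA,\label{Hmodes}\\
A\to W^\pm H^\mp,\quad A\to ZH,\quad H^\pm\to W^\pm h,\quad H^\pm\to W^\pm H,\quad H^\pm\to W^\pm A,\label{others}
\end{gather}
and showed numerically, for selected parameters with $\tan\beta=1$--$3$, that they were compatible with the constraints of the time.

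Since the discovery of the 125 GeV state, the decays (\ref{Hmodes}) have been treated in three ways. Kling, No and Su~\cite{KNS} analysed the alignment limit for two values of the soft mass, $M^2=M_H^2$ and $M^2=0$. The first closes all four channels and the second confines them to $\tan\beta\sim1$. The collider studies of Refs.~\cite{KLPSS,KSS} adopt the first choice. Bayesian fits~\cite{fits}, which use more restrictive one-loop unitarity conditions, disfavour these decays statistically. Finally, Chun, Kang, Takeuchi and Tsai~\cite{Chun} observed in the lepton-specific model, at leading order in $1/\tan\beta$, that stability links $M_H^2-M_A^2$ to the Yukawa coupling of $h$, and they contrasted the limits in which this coupling has the standard and the opposite sign. The connection between a light $A$ and the wrong sign is also known in Type II~\cite{Bernon}.

Here we take up the observation of Ref.~\cite{Chun} and solve the problem with no restriction on $M^2$, no alignment assumption and no expansion in $1/\tan\beta$. Let $r=\kappa_d/\kappa_u$ be the ratio of the down-type and up-type couplings of $h$, each normalised to its Standard Model (SM) value. The experiments measure it under the name $\lambda_{du}$~\cite{ATLASCMS}. We call a decay open if its products can be on shell. Assuming tree-level stability and unitarity, $M_{H^\pm}\ge580$ GeV and $|\delta\rho|\le10^{-3}$, we prove that
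\begin{equation}
\begin{array}{lll}
H\to ZA & \text{ is closed if }\tan\beta\ge3.1 & \text{and }\ 0.878\le r\le1.2,\\[2pt]
H\to W^\pm H^\mp & \text{ is closed if }\tan\beta\ge2.8 & \text{and }\ 0.890\le r\le1.2,\\[2pt]
H\to AA & \text{ is closed if }\tan\beta\ge1.7 & \text{and }\ 0\le r\le1.2,\\[2pt]
H\to H^+H^- & \text{ is always closed.} &
\end{array}
\label{main}
\end{equation}
The first two lines become false if $0.878$ and $0.890$ are replaced by $0.877$ and $0.889$. None of the three limits on $\tan\beta$ can be lowered by $0.2$, even at $r=1$. The decays (\ref{others}) obey no restriction of this kind. To our knowledge the first three lines of (\ref{main}) are new, as are the exact limits on the mass splittings from which they follow.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:bounds} turns the constraints into limits on masses and splittings, and Section~\ref{sec:decays} applies them to the decays. We conclude in Section~\ref{sec:concl}. The Appendix shows that the limits on the splittings are exact.

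\section{The two-Higgs doublet model}
\label{sec:model}

\noindent
We use the CP-conserving potential with a softly broken $Z_2$ symmetry,
\begin{align}
V={}&\mu_1^2|\Phi_1|^2+\mu_2^2|\Phi_2|^2-\mu_3^2(\Phi_1^\dagger\Phi_2+{\rm h.c.})
+\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4\nonumber\\
&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2
+\frac{\lambda_5}{2}\left[(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\right],
\end{align}
with $\tan\beta=v_2/v_1$, $M^2=\mu_3^2/(\sin\beta\cos\beta)$ and CP-even mixing angle $\alpha$. The lighter CP-even state is the observed one. We take $v=246$ GeV, $M_h=125$ GeV, $M_Z=91.2$ GeV and $M_W=80.4$ GeV. In Type II,
\begin{equation}
\kappa_u=\frac{\cos\alpha}{\sin\beta},\qquad \kappa_d=-\frac{\sin\alpha}{\cos\beta},\qquad r=-\tan\alpha\tan\beta ,
\end{equation}
and $r=1$ is the alignment limit.

It is convenient to define $\epsilon=\cot^2\beta$ and
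\begin{equation}
m=\frac{M_h^2}{v^2},\quad D=\frac{M_H^2-M_h^2}{v^2},\quad \delta=\frac{M_H^2-M^2}{v^2},\quad
X_A=\frac{M_H^2-M_A^2}{v^2},\quad X_\pm=\frac{M_H^2-M_{H^\pm}^2}{v^2}.
\end{equation}
Since $\kappa_u^2=(1+\epsilon)/(1+\epsilon r^2)$, the departure from alignment can be expressed through
\begin{equation}
w\equiv D(1-\kappa_d^2)=D\,\frac{1-r^2}{1+\epsilon r^2},\qquad
u\equiv D(1-\kappa_u\kappa_d)=D\,\frac{(1-r)(1-\epsilon r)}{1+\epsilon r^2}.
\label{uw}
\end{equation}
In these variables the standard relations between couplings and masses~\cite{GH,KNS} read
\begin{equation}
\begin{gathered}
\lambda_1=m+w+\delta/\epsilon,\qquad \lambda_2=m+\epsilon(\delta-w),\qquad
x\equiv\lambda_3+\lambda_4+\lambda_5=m+u-\delta,\\
y\equiv\lambda_3+\lambda_4-\lambda_5=x+2\delta-2X_A,\qquad
z\equiv\lambda_3=x+2\delta-2X_\pm .
\end{gathered}
\label{dict}
\end{equation}
Thus $M_H$, $\alpha$, $\beta$ and $M^2$ determine $\lambda_1$, $\lambda_2$ and $x$. The mass $M_A$ enters only $y$, and $M_{H^\pm}$ enters only $z$.

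\section{Experimental and theoretical bounds}
\label{sec:bounds}

\noindent
We need two experimental inputs,
\begin{equation}
M_{H^\pm}\ge580\ {\rm GeV},\qquad |\delta\rho|\le10^{-3}.
\label{exp}
\end{equation}
The first is the commonly adopted limit from $B\to X_s\gamma$~\cite{MS} (see Ref.~\cite{Misiak26} for the latest analysis of this decay). The second is the tolerance used in Ref.~\cite{source}. Stronger inputs would leave the exclusions (\ref{main}) valid.

These inputs imply that $H$ must be heavy if it has a decay (\ref{Hmodes}). At one loop~\cite{Grimus},
\begin{equation}
16\pi^2v^2\,\delta\rho=\sin^2(\beta-\alpha)\,J_H+\cos^2(\beta-\alpha)\,(J_h+3S),
\label{rho}
\end{equation}
where $J_\phi=F_{H^\pm A}+F_{H^\pm\phi}-F_{A\phi}$, $S=F_{ZH}-F_{WH}-F_{Zh}+F_{Wh}$ and
\begin{equation}
F_{ij}=\frac{M_i^2+M_j^2}{2}-\frac{M_i^2M_j^2}{M_i^2-M_j^2}\ln\frac{M_i^2}{M_j^2}
=\frac12\int_0^\infty\! dp\,(g_i-g_j)^2,\qquad g_i=\frac{p}{p+M_i^2}.
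\end{equation}
The integral form gives
\begin{equation}
J_\phi=\int_0^\infty\! dp\,(g_A-g_{H^\pm})(g_\phi-g_{H^\pm}),\qquad
S=-\int_0^\infty\! dp\,(g_W-g_Z)(g_h-g_H)\ge-(M_Z^2-M_W^2)\ln\frac{M_H^2}{M_h^2},
\end{equation}
where we used $g_W-g_Z\le(M_Z^2-M_W^2)/p$. When $H^\pm$ is the heaviest state, $J_\phi$ increases with $M_{H^\pm}$ and decreases with $M_A$ and $M_\phi$.

Suppose that $H\to ZA$ is open with $M_H\le529$ GeV. Then $M_A<437.8$ GeV, and evaluating $J_H$ at the end points gives $J_H>9600$ GeV$^2$. If $H\to AA$ is open with $M_H\le555$ GeV, then $M_A<277.5$ GeV and $J_H>9690$ GeV$^2$. In both cases $J_h>7\times10^4$ GeV$^2$ and $3S>-1.7\times10^4$ GeV$^2$. The right-hand side of (\ref{rho}) then exceeds $16\pi^2v^2\times10^{-3}\simeq9556$ GeV$^2$ for every $\alpha$, which is excluded. For $H\to W^\pm H^\mp$ the limit on $M_{H^\pm}$ suffices. Writing $X$ for the splitting $X_A$ or $X_\pm$ relevant to the channel, an open decay requires
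\begin{equation}
\begin{array}{lll}
H\to ZA: & M_H>529\ {\rm GeV}, & 2X>2.914,\\[2pt]
H\to W^\pm H^\mp:\quad & M_H>660.4\ {\rm GeV},\quad & 2X>3.295,\\[2pt]
H\to AA: & M_H>555\ {\rm GeV}, & 2X>\frac32(D+m),\quad D>4.83.
\end{array}
\label{floors}
\end{equation}

We now turn to the theoretical constraints. By vacuum stability we mean, as in Ref.~\cite{source}, positivity of the quartic potential~\cite{BFB},
\begin{equation}
\lambda_1,\lambda_2>0,\qquad x,y,z>-\sigma,\qquad \sigma\equiv\sqrt{\lambda_1\lambda_2}.
\label{bfb}
\end{equation}
Unitarity~\cite{unit} requires the quantities $\lambda_3\pm\lambda_4$, $\lambda_3\pm\lambda_5$ and $f_\pm\equiv\lambda_3+2\lambda_4\pm3\lambda_5$, and the eigenvalues of
\[
\begin{pmatrix}3\lambda_1&a\\ a&3\lambda_2\end{pmatrix},\qquad
\begin{pmatrix}\lambda_1&\lambda_4\\ \lambda_4&\lambda_2\end{pmatrix},\qquad
\begin{pmatrix}\lambda_1&\lambda_5\\ \lambda_5&\lambda_2\end{pmatrix},\qquad a\equiv2\lambda_3+\lambda_4,
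\]
to be at most $8\pi$ in modulus. We set $\ell=8\pi/3$ and $\tau=\sqrt{(\ell-\lambda_1)(\ell-\lambda_2)}$. For positive $\lambda_{1,2}$, unitarity is then equivalent to
\begin{equation}
\lambda_{1,2}\le\ell,\qquad |a|\le3\tau,\qquad |f_\pm|\le3\ell,\qquad |\lambda_3|+|\lambda_{4,5}|\le3\ell,\qquad
\lambda_{4,5}^2\le(3\ell-\lambda_1)(3\ell-\lambda_2),
\label{uni}
\end{equation}
where
\begin{equation}
a=z+\frac{x+y}{2},\quad f_+=\frac{5x-y}{2}-z,\quad f_-=\frac{5y-x}{2}-z,\quad
\lambda_4=\frac{x+y}{2}-z,\quad \lambda_5=\frac{x-y}{2}.
\label{lin}
\end{equation}
The Cauchy--Schwarz inequality gives $\tau+\sigma\le\ell$.

Analytic mass bounds have been drawn from such inequalities before~\cite{unit,HK}. For the splittings they can be solved exactly. Fix $M_H$, $\alpha$, $\beta$ and $M^2$. \emph{Real values of $M_A^2$ and $M_{H^\pm}^2$ obeying (\ref{bfb}) and (\ref{uni}) exist if and only if}
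\begin{equation}
0<\lambda_{1,2}\le\ell,\qquad -\sigma<x\le\ell+\tau,\qquad x<6\tau+3\sigma .
\label{exist}
\end{equation}
\emph{In that case}
\begin{equation}
\sup X_A=\delta+\frac{x+\sigma}{2},\qquad \sup X_\pm=\delta+\frac{x-z_0}{2},\qquad
z_0=\max\left\{-\sigma,\ 2x-3\ell,\ -\frac{\ell+x+5\tau}{2}\right\}.
\label{sup}
\end{equation}
Whenever $M_H^2\ge v^2\sup X_A$, all these solutions have positive squared masses.

The necessity of (\ref{exist}), and the bounds $y>-\sigma$ and $z\ge z_0$, follow from (\ref{bfb}), (\ref{uni}) and the identities
\begin{equation}
3x=f_++a,\qquad x=2a-2z-y,\qquad 12x-6z=5f_++f_-,\qquad -3x-6z=f_--5a .
\end{equation}
By (\ref{dict}), the splittings therefore cannot exceed (\ref{sup}). The converse is proved in the Appendix.

We shall use three consequences. For $X=X_A$ or $X_\pm$,
\begin{align}
2X&<m+u+\delta+\sigma,\label{K1}\\
2(X-\delta)&<\ell+\tau+\sigma\le2\ell,\label{K2}\\
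4(X_\pm-\delta)&<3\ell+\sigma .\label{K3}
\end{align}
The first two come from $2(X-\delta)<x+\sigma$ and the third from $4(X_\pm-\delta)=(2x-z)-z$. For $X=X_A$ and $\tan\beta\to\infty$, Eq.~(\ref{K1}) is the condition used in Ref.~\cite{Chun}. Numerically, $m=0.258196$, $\ell=8.377580$ and $k\equiv\ell-m=8.119384$.

\section{Decays}
\label{sec:decays}

\noindent
All masses and couplings below are tree-level ones. We call a point allowed if it satisfies (\ref{exp}), (\ref{bfb}) and (\ref{uni}).

\subsection{$A$ decays}

\noindent
The decays of $A$ need neither a small $\tan\beta$ nor a non-standard $h$, as is known from Ref.~\cite{KNS}. For $r=1$ and $M^2=M_H^2$, Eq.~(\ref{dict}) gives $\lambda_1=\lambda_2=x=m$ for every $\tan\beta$. The choice $M_H=M_{H^\pm}=600$ GeV, $M_A=700$ GeV then has $y=4.55$, $z=m$ and $\delta\rho=0$. It is allowed, and both $A\to ZH$ and $A\to W^\pm H^\mp$ are open.

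\subsection{$H$ decays}

\noindent
The channel $H\to H^+H^-$ is the simplest. From (\ref{dict}), $\delta=\lambda_1\cos^2\beta+\lambda_2\sin^2\beta-m\le k$, so (\ref{K2}) gives $X_\pm<\ell+k<16.50$. The decay would need $X_\pm>3M_{H^\pm}^2/v^2>16.67$. This proves the last line of (\ref{main}).

For the other three channels, consider first $0\le r\le1$. Then $w\ge0$ and $u\le(1-r)D$. The condition $\lambda_1\le\ell$ gives $\delta\le k\epsilon$ and $\lambda_2\le m+k\epsilon^2$, so (\ref{K1}) becomes
\begin{equation}
2X<(1-r)D+B,\qquad B=m+k\cot^2\beta+\sqrt{\ell\,(m+k\cot^4\beta)} .
\label{B}
\end{equation}
For $r=1$ and $\tan\beta\ge1$ this is the exact theoretical limit on $X_A$. Indeed, $\delta=k\epsilon$ gives $\lambda_1=\ell$ and $\sigma\ge m+\delta>|x|$, so that (\ref{exist}) holds and $\sup X_A=B/2$. In the alignment limit $H\to ZA$ therefore closes at $M_H=(v^2B/2+M_Z^2)/(2M_Z)$. This is 845 GeV for $\tan\beta=2$ and 392 GeV for $\tan\beta=5$.

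Away from alignment, Eq.~(\ref{B}) is not enough. Its right-hand side grows as $M_H^2$, while the splitting needed for $H\to ZA$ grows only as $M_H$. It would thus permit the decay for an arbitrarily small $1-r$. To prove (\ref{main}), we assume that a channel is open in the stated range of $\tan\beta$ and $r$, and derive a contradiction separately for $w\le k$ and $w>k$.

\medskip
\noindent\emph{The case $w\le k$.}
Let $\bar r\ge0$ be such that $r$ lies between $1$ and $\bar r$. By (\ref{uw}), $u=w(1-\epsilon r)/(1+r)$. The factor multiplying $w$ decreases with $r$, and $w$ has the sign of $1-r$. On either side of $r=1$ we thus have
\begin{equation}
u\le w\,\frac{1-\epsilon\bar r}{1+\bar r},\qquad |w|\le|1-\bar r^2|\,D .
\end{equation}
Moreover $\delta\le(k-w)\epsilon$, and $\sigma\le\sqrt{\ell\lambda_2}\le\ell/(4b)+b\lambda_2$ for any $b>0$. Inserting these bounds in (\ref{K1}) gives
\begin{equation}
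2X<C+w\,\frac{1-\epsilon\bar r}{1+\bar r}+(k-w)\,\epsilon\,(1+b\epsilon)-b\epsilon w,\qquad C=m(1+b)+\frac{\ell}{4b}.
\end{equation}
At fixed $w\le k$ the right-hand side is convex in $\epsilon$. For $\tan\beta\ge t_0$ it is therefore bounded by the larger of its values at $\epsilon=0$ and $\epsilon=\epsilon_0\equiv t_0^{-2}$:
\begin{gather}
2X<\max\left\{C+\frac{w}{1+\bar r},\ P+Qw\right\},\label{max}\\
P=C+k\epsilon_0(1+b\epsilon_0),\qquad Q=\frac{1-\epsilon_0\bar r}{1+\bar r}-\epsilon_0\left[1+b(1+\epsilon_0)\right].\nonumber
\end{gather}
Our choices of $\bar r$ and $b$ are listed in Table~\ref{tab:const}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Channel & $t_0$ & $\bar r$ & $b$ & $C$ & $P$ & $Q$\\ \hline
$H\to ZA$ & 3.1 & 7/8 & 3.4 & 1.753 & 2.896 & $-0.010$\\
 & 3.1 & 1.2 & 2.4 & 1.751 & 2.807 & $+0.018$\\
$H\to W^\pm H^\mp$ & 2.8 & 7/8 & 2.5 & 1.742 & 3.108 & $-0.013$\\
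 & 2.8 & 1.2 & 1.75 & 1.907 & 3.174 & $+0.006$\\
$H\to AA$ & 1.7 & 0 & 1.5 & 2.042 & 6.310 & $-0.045$\\
 & 1.7 & 1.2 & 1 & 2.611 & 6.393 & $-0.546$
\end{tabular}
\end{ruledtabular}
\caption{Constants entering Eq.~(\ref{max}). The values of $C$ and $P$ are rounded upwards.}
\label{tab:const}
\end{table}

For $H\to ZA$ and $H\to W^\pm H^\mp$, an open channel means
\begin{equation}
X>X_0\equiv\frac{2M_HM_V-M_V^2}{v^2},\qquad V=Z,W .
\end{equation}
In the first four rows of the table $Qw\le0$, and $P$ is below the value of $2X$ required by (\ref{floors}). Since $C<P$, the only remaining possibility is the first entry of (\ref{max}) with $w>0$, that is with $\bar r=7/8$. It gives
\begin{equation}
2X_0<1.76+\min\{D/8,\ 8k/15\}.
\end{equation}
The second bound implies $X_0<3.05$ and hence $M_H<1200$ GeV. Now $2X_0-D/8$ is concave in $M_H$. For both channels it exceeds $2.3$ at the lowest mass in (\ref{floors}) and $3.2$ at 1200 GeV. It is thus above $1.76$ throughout, which contradicts the first bound.

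For $H\to AA$, Eq.~(\ref{max}) gives $2X<\max\{2.05+D,\,6.31\}$ if $r\le1$ and $2X<6.40+0.242\,D$ if $r\ge1$. All three expressions are smaller than $\frac32(D+m)$ when $D>4.83$, which contradicts (\ref{floors}).

\medskip
\noindent\emph{The case $w>k$.}
Now $r<1$, and (\ref{dict}) with $\lambda_1\le\ell$ forces $\delta<0$ and $\lambda_2<m$. Hence
\begin{equation}
2X<m+(1-r)D+\sigma,\qquad \sigma<\sqrt{\ell m}<1.471 .
\label{heavy}
\end{equation}
For $H\to AA$ this would require $D+m<2.95$, against (\ref{floors}). The third line of (\ref{main}) is proved.

For the two remaining channels we use the fact that a large splitting also limits $\sigma$. Write $\lambda_i=\ell\sin^2\theta_i$ and $m=\ell\sin^2\theta_0$, with all angles in $(0,\pi/2]$. Then $\theta_2<\theta_0$ and $\tau+\sigma=\ell\cos(\theta_1-\theta_2)$. Since $\delta<0$, Eq.~(\ref{K2}) shows that $X_0<\ell$ and that $|\theta_1-\theta_2|<\varphi$, where $\varphi\in(0,\pi)$ is defined by $X_0=\ell\cos^2(\varphi/2)$. Therefore
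\begin{equation}
\sigma\le\Sigma(X_0)\equiv\sqrt{\ell m}\,\sin\left(\min\{\theta_0+\varphi,\ \pi/2\}\right),
\end{equation}
and $\Sigma$ is a non-increasing function. If $r\ge1-d$, Eq.~(\ref{heavy}) requires
\begin{equation}
G(X_0)<\Sigma(X_0),\qquad G(X_0)\equiv2X_0-m-d\left[\frac{(X_0+\mu)^2}{4\mu}-m\right],\qquad \mu=\frac{M_V^2}{v^2},
\label{G}
\end{equation}
where the square bracket is $D$. Note that $\tan\beta$ has dropped out. Since $G$ is concave, it lies above a straight line on an interval if it does so at both ends.

For $H\to ZA$ we take $d=0.122$. The range is $1.457<X_0<\ell$, and
\begin{equation}
G(1.457)=2.12,\qquad G(7.7)=1.542,\qquad G(\ell)=0.439 .
\end{equation}
Thus $G>\sqrt{\ell m}\ge\Sigma$ for $X_0\le7.7$. For larger $X_0$ we use $\sin\theta-\sin\theta_0\le2\sin[(\theta-\theta_0)/2]$, valid for $\theta_0\le\theta\le\pi/2$, which gives
\begin{equation}
\Sigma\le m+2\sqrt{m(\ell-X_0)}\le\tfrac53m+\tfrac32(\ell-X_0).
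\end{equation}
This line takes the values $1.447$ at $X_0=7.7$ and $0.430$ at $X_0=\ell$, both below $G$. Hence (\ref{G}) fails everywhere.

For $H\to W^\pm H^\mp$ we take $d=0.110$. Here (\ref{K3}) adds the condition $4X_0<3\ell+\Sigma(X_0)$. It fails at $X_0=6.616$, where $\Sigma=1.3297$ and $4X_0-3\ell=1.3313$, and so it fails for all larger $X_0$. The range is thus $1.647<X_0<6.616$, and
\begin{equation}
G(1.647)=2.27,\qquad G(6.5)=1.533,\qquad G(6.616)=1.366 .
\end{equation}
We have $G>\sqrt{\ell m}\ge\Sigma$ for $X_0\le6.5$, and $G>\Sigma(6.5)=1.350\ge\Sigma$ beyond. Again (\ref{G}) fails everywhere, and the proof of (\ref{main}) is complete.

\medskip
\noindent\emph{Optimality.}
Table~\ref{tab:points} lists five allowed points. Each is defined by its first six numerical entries, with $\lambda_1$ fixing $M^2$ through (\ref{dict}). The remaining entries show that $x,y,z>-\sigma$, $|a|<3\tau$ and $|\delta\rho|<10^{-3}$. At all five points $|\lambda_{4,5}|<2\ell$ and $|\lambda_3|+|\lambda_{4,5}|<24$. At the first three $|f_\pm|<13$. At the last two $(f_+,f_-)=(25.111,-24.685)$ and $(25.129,25.117)$, to be compared with $3\ell=25.133$.

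\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Open channel & $ZA$ & $W^\pm H^\mp$ & $AA$ & $ZA$ & $W^\pm H^\mp$\\ \hline
$\tan\beta$ & 2.9 & 2.6 & 1.5 & 50 & 50\\
$r$ & 1 & 1 & 1 & 0.877 & 0.889\\
$M_H$ [GeV] & 532 & 661 & 556 & 2795 & 2524\\
$M_A$ [GeV] & 440 & 661 & 277 & 2703.79 & 2524.05\\
$M_{H^\pm}$ [GeV] & 580 & 580 & 580 & 2791.3 & 2443.59\\
$\lambda_1$ & 8.3 & 8.3 & 8.3 & 1 & 6.83\\ \hline
$\lambda_2$ & 0.372 & 0.434 & 1.847 & 0.246 & 0.249\\
$x$ & $-0.698$ & $-0.931$ & $-3.316$ & 16.106 & 11.913\\
$y$ & $-1.741$ & 1.448 & $-3.849$ & $-0.493$ & 11.909\\
$z$ & 2.978 & $-1.874$ & 4.733 & 15.399 & $-1.301$\\
$\sigma$ & 1.757 & 1.898 & 3.915 & 0.496 & 1.305\\
$a$ & 1.759 & $-1.616$ & 1.151 & 23.206 & 10.610\\
$3\tau$ & 2.364 & 2.355 & 2.135 & 23.236 & 10.640\\
$10^3\,\delta\rho$ & 0.93 & 0.91 & 0.98 & $-0.045$ & 0.90
\end{tabular}
\end{ruledtabular}
\caption{Allowed points with an open $H$ decay just outside the regions (\ref{main}).}
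\label{tab:points}
\end{table}

The first three points have exactly SM-like tree-level couplings of $h$ and lie $0.2$ below the limits on $\tan\beta$. The last two lie $0.001$ below the limits on $r$. They also show that $H\to ZA$ and $H\to W^\pm H^\mp$ can occur at large $\tan\beta$ with Yukawa couplings of the standard sign. Studies performed in the alignment limit miss this region.

A lighter $H$ needs a larger deviation. For $\tan\beta\ge10$ one has $B<1.813$. With $V=Z$, the concave function $2X_0-0.24\,D$ exceeds this value at $M_H=529$ GeV and at 1 TeV. By (\ref{B}) and (\ref{main}), $H\to ZA$ is therefore closed for $\tan\beta\ge10$, $M_H\le1$ TeV and $0.76\le r\le1.2$.

In the MSSM, with $\tan\beta>1$ and $M_A>M_Z$, the tree-level relation $\tan2\alpha=\tan2\beta\,(M_A^2+M_Z^2)/(M_A^2-M_Z^2)$ gives $r>1$. The suppression of $r$ found here has the opposite sign, and is thus a second feature that separates the two models.

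\subsection{$H^\pm$ decays}

\noindent
The charged Higgs channels behave like those of $A$. Take again $r=1$ and $M^2=M_H^2$, with $M_H=600$ GeV and any $\tan\beta$. The point $M_A=M_{H^\pm}=700$ GeV, of the type studied in Ref.~\cite{KNS}, has $y=z=4.55$ and $\delta\rho=0$, and $H^\pm\to W^\pm H$ is open. The point $M_A=600$ GeV, $M_{H^\pm}=682$ GeV has $y=m$, $z=3.73$ and $\delta\rho=0.94\times10^{-3}$, and $H^\pm\to W^\pm A$ is open.

Both points satisfy all the constraints strictly. They therefore remain allowed for a sufficiently small non-zero $\cos(\beta-\alpha)$, which switches on $H^\pm\to W^\pm h$. No statement of the form (\ref{main}) can hold for the channels (\ref{others}).

\section{Conclusions}
\label{sec:concl}

\noindent
We have obtained the exact tree-level limits on how far $H$ can lie above $A$ and $H^\pm$, and used them to classify the nine decays of Ref.~\cite{source}. Five can be open at any $\tan\beta$ with $h$ arbitrarily close to the SM Higgs boson, and $H\to H^+H^-$ is excluded. For $r\le1.2$, each of the other three needs either a small $\tan\beta$ or a definite change in $\kappa_d/\kappa_u$. The change is a reduction by more than $12.2\%$ for $H\to ZA$, a reduction by more than $11.0\%$ for $H\to W^\pm H^\mp$, and a reversal of sign for $H\to AA$.

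These thresholds hold for all heavy masses, and they are well above the precision of a few per cent projected for the High-Luminosity LHC~\cite{HL}. If $r$ is found between $0.89$ and $1.2$, observing any of the decays (\ref{Hmodes}) would establish $\tan\beta<3.1$ within this model.

The results concern on-shell decays in the CP-conserving model with tree-level couplings. The points of Table~\ref{tab:points} are close to the unitarity limit, where loop corrections can be sizeable, and we have not confronted them with direct searches or required the vacuum to be the global minimum. They prove optimality for the constraints stated. Further constraints can only enlarge the regions in which the decays are closed.

\appendix
\section{Exactness of the limits on the mass splittings}

\noindent
We show that (\ref{exist}) is sufficient and that the values (\ref{sup}) are approached. We measure couplings in units of $\ell$. Since $\lambda_{1,2}\le1$, the last condition in (\ref{uni}) holds if $|\lambda_{4,5}|\le2$. Consider therefore the system
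\begin{equation}
y,z\ge-\sigma,\qquad |a|\le3\tau,\qquad |f_\pm|\le3,\qquad |z|+|\lambda_{4,5}|\le3,\qquad |\lambda_{4,5}|\le2 .
\label{system}
\end{equation}
By (\ref{lin}) it defines a convex set in the variables $(\tau,\sigma,x,y,z)$. Every row of Table~\ref{tab:vert} satisfies it, and so does every convex combination of rows.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{c|ccc|cc|ccccc}
Row & $\tau$ & $\sigma$ & $x$ & $y$ & $z$ & $a$ & $f_+$ & $f_-$ & $\lambda_4$ & $\lambda_5$\\ \hline
1 & 0&0&0 & 0&0 & 0&0&0&0&0\\
2 & 1&0&0 & 0&0 & 0&0&0&0&0\\
3 & $1/5$&0&$6/5$ & 0&0 & $3/5$&3&$-3/5$&$3/5$&$3/5$\\
4 & 0&$1/3$&1 & $-1/3$&$-1/3$ & 0&3&$-1$&$2/3$&$2/3$\\
5 & 0&1&$-1$ & $-1$&1 & 0&$-3$&$-3$&$-2$&0\\
6 & 0&1&1 & $-1$&0 & 0&3&$-3$&0&1\\
7 & 1&0&2 & 0&2 & 3&3&$-3$&$-1$&1\\ \hline
8 & 0&1&$-1$ & 1&0 & 0&$-3$&3&0&$-1$\\
9 & 0&1&1 & 1&$-1$ & 0&3&3&2&0\\
10 & 1&0&2 & 2&1 & 3&3&3&1&0\\
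11 & 1&0&$3/2$ & $3/2$&0 & $3/2$&3&3&$3/2$&0\\
12 & $1/2$&0&$3/2$ & $3/2$&0 & $3/2$&3&3&$3/2$&0\\
13 & 0&$1/3$&$-1/3$ & 1&$-1/3$ & 0&$-1$&3&$2/3$&$-2/3$\\
14 & $1/4$&$3/4$&$-3/4$ & $3/4$&$-3/4$ & $-3/4$&$-3/2$&3&$3/4$&$-3/4$
\end{tabular}
\end{ruledtabular}
\caption{Solutions of (\ref{system}), in units of $\ell$.}
\label{tab:vert}
\end{table}

Conditions (\ref{exist}) place $(\tau,\sigma,x)$ in the polytope
\begin{equation}
\Pi=\left\{\tau,\sigma\ge0,\quad \tau+\sigma\le1,\quad -\sigma\le x\le\min(1+\tau,\ 6\tau+3\sigma)\right\}.
\end{equation}
Its vertices lie over the corners of the $(\tau,\sigma)$ triangle and over the ends of the segment $5\tau+3\sigma=1$, along which the two upper faces meet. They are the triples in rows 1--7. These rows all have $y=-\sigma$, so every point of $\Pi$ admits a solution of (\ref{system}) with $y=-\sigma$.

For $z$ we cut $\Pi$ into three pieces. The plane $2x-3=-\sigma$ cuts off the single vertex $(1,0,2)$. The resulting tetrahedron has the vertices of rows 9--12, all with $z=2x-3$. The plane $1+x+5\tau=2\sigma$ cuts off the single vertex $(0,1,-1)$. This tetrahedron has the vertices of rows 8, 9, 13 and 14, all with $z=-(1+x+5\tau)/2$. The remainder has the vertices of rows 1--4, 9 and 11--14, all with $z=-\sigma$. Taking convex combinations within each piece, every point of $\Pi$ admits a solution with $z\le z_0$. Since $z\ge z_0$ is necessary, this solution has $z=z_0$.

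It remains to make the stability inequalities strict. Because (\ref{exist}) is strict wherever $\sigma$ appears, $(\tau,\sigma',x)$ lies in $\Pi$ for all $\sigma'$ slightly below $\sigma$. The solutions constructed for $\sigma'$ satisfy (\ref{uni}) and have $y,z\ge-\sigma'>-\sigma$. Letting $\sigma'\to\sigma$ gives $\inf y=-\sigma$ and $\inf z=z_0$, which by (\ref{dict}) is (\ref{sup}).

\end{document}
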